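\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb R}
\def\qed{\hfill\rule{2.3mm}{2.3mm}\medskip}

\begin{document}

\title{\bf Jacobi Structures with Finitely Many Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every closed manifold carries a Jacobi structure with finitely many leaves,
on any prescribed line bundle. The construction rests on a smooth abelian
action with finitely many orbits, which also exists on every closed manifold.
We show moreover that any bivector field of constant rank $2n$ is homotopic,
away from a polyhedron of dimension $2n-1$, to a globally defined Poisson
structure.
\end{abstract}

\section{Introduction}

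This paper deals with the existence of Jacobi and Poisson structures on
arbitrary closed manifolds. A. Wade showed in \cite{W} that Jacobi structures
and homogeneous Poisson structures are both Dirac structures of
${\cal E}^1(M)=(TM\times\R)\oplus(T^*M\times\R)$. Each of them divides $M$
into leaves. A Jacobi structure with a single leaf is a contact or a locally
conformal symplectic structure. The existence of these is well understood
(see \cite{BEM}, \cite{EM}), and it requires $M$ to be almost contact or almost
symplectic. The next case is that of finitely many leaves. It leads to the
following question: {\sl which closed manifolds carry a Jacobi structure with
finitely many leaves?}

We prove that all of them do. No hypothesis is needed on the dimension, the
orientability, the tangent bundle or the smooth structure. For Poisson
structures the corresponding statement is false (Remark \ref{poisson}).

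The closest earlier result is due to Cavalcanti and M\u arcu\c t \cite{CM}: every
even-dimensional manifold has a Poisson structure which is symplectic outside
a subset of codimension one. It is assembled from pieces which vanish to
infinite order along their boundaries, so that each boundary point is a leaf.
To get finitely many leaves, the structure must survive on the faces of the
pieces, in every codimension. The difficulty is that the pieces do not meet
along normal crossings, while the structure has to be smooth. Abelian actions
with nondegenerate singularities, studied in \cite{ZM}, have normal crossings.
We deal with arbitrary links by combining Ontaneda's normal smoothings
\cite{O} with a scaling argument.

A second question concerns structures of constant rank. Regular Poisson
structures satisfy an $h$-principle on open manifolds \cite{FF}. For closed
manifolds, see \cite{T} in rank two, \cite{B} for obstructions when the
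foliation is fixed, \cite{GT} for the conformal case, and \cite{Mu} for an
approach allowing singularities. We do not solve the existence problem for
regular Poisson structures on closed manifolds. We show that, in rank $2n$,
the singularities can always be confined near a polyhedron of dimension
$2n-1$, whatever the dimension of the manifold.

Section 2 recalls the definitions and some examples. In Section 3, we
construct an abelian action with finitely many orbits on any closed manifold
(Theorem \ref{action}). Section 4 contains our main result
(Theorem \ref{main}) and its analogue for homogeneous Poisson structures.
Section 5 treats structures of constant rank (Theorem \ref{regular}).

All objects are of class $C^\infty$, and $M$ is a closed manifold of
dimension $m$.

\section{Jacobi Structures -- Characteristic Foliations}

\begin{dfn}{\rm
A {\sl Jacobi structure} on a real line bundle ${\cal L}\to M$ is a Lie
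bracket on $\Gamma({\cal L})$ which is a first order differential operator in
each argument.}
\end{dfn}

In a trivialization, such a bracket has the form
$$\{f,g\}=\Lambda(df,dg)+f\,E\cdot g-g\,E\cdot f,$$
where $\Lambda$ is a bivector field and $E$ is a vector field. The graph of
$(\Lambda,E)$ is a Dirac structure of ${\cal E}^1(M)$. For a general
${\cal L}$, the local graphs form a conformal Dirac structure \cite{W}. The
{\sl Hamiltonian vector fields} $\Lambda(df,\cdot)+fE$ span the
{\sl characteristic distribution}. This singular distribution is integrable,
and its maximal connected integral manifolds are the {\sl leaves}. A leaf is
contact if its dimension is odd, and locally conformal symplectic otherwise
(see \cite{K}, \cite{DLM}).

A {\sl homogeneous Poisson structure} is a Poisson structure $\pi$ together
with a vector field $Z$ such that $[Z,\pi]=-\pi$. It also defines a Dirac
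structure $L_{(\pi,Z)}$ of ${\cal E}^1(M)$ (see \cite{W}), whose
characteristic distribution is ${\rm Im}\,\pi+\R Z$.

\begin{lemma}\label{partition}
Suppose that $M$ is partitioned into connected submanifolds whose tangent
spaces coincide with the characteristic distribution. Then these submanifolds
are the leaves.
\end{lemma}

\noindent{\sl Proof:} Each of them is an open subset of a leaf. A leaf is
connected, so it cannot be the disjoint union of several of them. \qed

\begin{ex}{\bf Flag manifolds.} {\rm
The Bruhat--Poisson structure on a complex flag manifold has finitely many
leaves, namely the Schubert cells \cite{LW}.}
\end{ex}

\begin{rmk}\label{poisson}{\rm
A Poisson manifold with finitely many symplectic leaves has even dimension
and is orientable. Indeed, some leaf is open, so the dimension is even and
the non-open leaves have codimension at least two. A generic loop avoids
them, and the top power of $\pi$ orients the manifold along that loop.}
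\end{rmk}

The next example is the local model of our construction. It is a case of the
passage from homogeneous Poisson structures to Jacobi structures described
in \cite{DLM}.

\begin{ex}\label{affine}{\bf Affine Jacobi structures.} {\rm
Let $(c_{vw})_{0\le v,w\le j}$ be a real skew symmetric matrix. On $\R^j$,
with coordinates $u_1,\dots,u_j$ and $\partial_v=\partial/\partial u_v$, set
$$\pi=\sum_{1\le v<w}c_{vw}\,\partial_v\wedge\partial_w,\qquad
Y=\sum_{v\ge1}c_{0v}\,\partial_v,\qquad D=\sum_{v\ge1}u_v\partial_v .$$
To a function $f$ on $\R^j$ we associate $F(s,u)=s^2f(u/s)$, for $s>0$. The
constant Poisson structure $\Pi=\pi+\partial_s\wedge Y$ preserves the space
of functions homogeneous of degree two. At $s=1$ we have
$\partial_sF=2f-D\cdot f$. Hence
\begin{equation}\label{bracket}
\{f,g\}=\pi(df,dg)+(2f-D\cdot f)\,Y\cdot g-(2g-D\cdot g)\,Y\cdot f
\end{equation}
is a Jacobi structure on $\R^j$.}
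\end{ex}

We call a skew symmetric matrix {\sl generic} if all its principal
submatrices of even size are invertible.

\begin{lemma}\label{leaves}
Assume that $(c_{vw})$ is generic. If $j$ is odd or zero, then $\R^j$ is the
only leaf of (\ref{bracket}). Otherwise there are three leaves: an affine
hyperplane and the two open half-spaces which it bounds.
\end{lemma}

\noindent{\sl Proof:} At a point $u$, the covector $\xi=df$ and the number
$\eta=2f-D\cdot f$ can be prescribed independently. The Hamiltonian vector of
$f$ at $u$ is
$$\pi(\xi,\cdot)+\eta Y+\xi(Y)\,u=w-w_0u,
\quad\mbox{where}\quad (w_0,w)=\Pi(\eta\,ds+\xi,\cdot).$$
So the characteristic space at $u$ is the image of ${\rm Im}\,\Pi$ under the
surjection $p_u:(w_0,w)\mapsto w-w_0u$, whose kernel is spanned by $(1,u)$.
If $j$ is odd, then $\Pi$ is invertible and this image is $\R^j$.

Let $j\ge2$ be even. Then ${\rm Im}\,\Pi$ is a hyperplane
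$\{k_0w_0+k\cdot w=0\}$. Its coefficients are, up to sign, the Pfaffians of
the principal submatrices of size $j$, so $k\ne0$. If $k_0+k\cdot u\ne0$,
then $p_u$ maps this hyperplane onto $\R^j$. If $k_0+k\cdot u=0$, the image
has dimension $j-1$ and is annihilated by $k$. We conclude by
Lemma \ref{partition}. \qed

\section{Abelian Actions with Finitely Many Orbits}

Choose a smooth triangulation of $M$, with vertices $1,\dots,N$. We regard
its simplices as sets of vertices. Its standard cubical subdivision is
$$C=\big\{x\in[0,1]^N \ \big|\ \max_v x_v=1,\ \ \{v\mid x_v>0\}
\mbox{ is a simplex}\big\}.$$
The map $x\mapsto x/\sum x_v$, followed by the triangulation, is a
homeomorphism $C\to M$ which embeds each closed cube smoothly. Thus $C$ is a
{\sl smooth cubulation} of $M$.

\smallskip
\noindent{\bf Notations.} The open cubes $Q$ of $C$ correspond to the pairs
$\sigma\subset\tau$ of non-empty simplices. On $Q$ we have $x_v=1$ for
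$v\in\sigma$, $x_v=0$ for $v\notin\tau$, and $0<x_v<1$ for $v$ in
$I(Q)=\tau\setminus\sigma$. Near $Q$ we use the tangential coordinates
$p=(x_v)_{v\in I(Q)}$ and the normal coordinates $y=(y_v)_{v\notin I(Q)}$,
where $y_v=1-x_v$ for $v\in\sigma$ and $y_v=x_v$ for $v\notin\tau$. In these
coordinates, a neighborhood of $Q$ in $C$ is
$$Q\times\{y\in\Gamma_Q \mid |y|<1/2\}.$$
Here $\Gamma_Q$ is a union of orthants, one for each cube having $Q$ as a
face. The {\sl link} of $Q$ is $\{y\in\Gamma_Q\mid |y|=1\}$.

\begin{dfn}{\rm
A smooth structure on $C$ is {\sl normal} if, for each open cube $Q$ of
dimension $j$, there is a homeomorphism $h_Q$ from $S^{m-j-1}$ onto the link
of $Q$ with the following property. Every point of $Q$ has a neighborhood
$P\subset Q$ such that, for some $\varepsilon>0$, the map
\begin{equation}\label{chart}
P\times B_\varepsilon\to C,\qquad (p,tz)\mapsto(p,t\,h_Q(z)),
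\qquad |z|=1,\quad 0\le t<\varepsilon,
\end{equation}
is a smooth chart. Here $B_\varepsilon$ is the open ball of radius
$\varepsilon$ in $\R^{m-j}$.}
\end{dfn}

We use the following result.

\begin{thm}{\rm (Ontaneda \cite[Main Theorem]{O})}\label{ont}
A smooth cubulation of $M$ admits a normal smooth structure which is
diffeomorphic to $M$.
\end{thm}

From now on, we identify $M$ with $C$ endowed with such a structure. The open
cubes are then submanifolds. The functions $x_v$ are smooth on each of them,
but in general they are not smooth on $M$.

\begin{thm}\label{action}
There exist smooth vector fields $X_1,\dots,X_N$ and $D$ on $M$, and a
diffeomorphism $u:(0,1)\to\R$, with the following property. On each open cube
$Q$, in the coordinates $u_v=u(x_v)$, $v\in I(Q)$, we have
$$X_v=\frac{\partial}{\partial u_v}\ \mbox{ for } v\in I(Q),\qquad
X_v=0\ \mbox{ for } v\notin I(Q),\qquad
D=\sum_{v\in I(Q)}u_v\frac{\partial}{\partial u_v}.$$
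In particular $[X_v,X_w]=0$ and $[X_v,D]=X_v$. The $X_v$ generate a smooth
action of $\R^N$ on $M$ whose orbits are the open cubes.
\end{thm}

The proof depends on a smoothness lemma. Let ${\cal F}$ be the Fr\'echet space
of smooth functions on $[0,1]$ which vanish to infinite order at $0$ and $1$.
For $a\in{\cal F}$ and a vertex $v$, let the flow of $a(x)\,d/dx$ act on the
coordinate $x_v$, and keep the other coordinates fixed. This is a flow of
homeomorphisms of $C$ which preserves each open cube and is smooth on it. Its
velocity is a section $X^a_v$ of $TM$, which {\sl a priori} need not be
continuous.

\begin{lemma}\label{smooth}
For every $a\in{\cal F}$ and every $v$, the vector field $X^a_v$ is smooth.
\end{lemma}

\noindent{\sl Proof:} Let $M_j$ be the union of the open cubes of dimension
at least $j$. This is an open subset of $M$. We show by descending induction
on $j$ that all the $X^a_v$ are smooth on $M_j$. This is clear for $j=m$.

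Assume it for $j+1$. The linear map
\begin{equation}\label{linear}
{\cal F}\to\Gamma(TM_{j+1}),\qquad a\mapsto X^a_v,
\end{equation}
has a closed graph, because the value of $X^a_v$ at any given point depends
continuously on $a$. By the closed graph theorem, it is continuous for the
$C^\infty$ topologies.

Let $Q$ be an open cube of dimension $j$, and work in a chart (\ref{chart})
with $\varepsilon<1/2$. If $v\in I(Q)$, the flow changes only the coordinate
$p_v$. So $X^a_v=a(p_v)\,\partial/\partial p_v$, which is smooth.

Now let $v\notin I(Q)$. We suppose that $y_v=x_v$; the case $y_v=1-x_v$ is
symmetric. The flow fixes $p$, and its action on $y$ does not depend on $p$.
Hence $X^a_v=(0,V^a)$, where $V^a$ is a vector field on $B_\varepsilon$ with
$V^a(0)=0$. By the induction hypothesis, $V^a$ is smooth away from the origin.

Fix a function $\kappa$ equal to $1$ on $[0,1/2]$ and to $0$ near $1$. For
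$0<t\le1$, define $a_t\in{\cal F}$ by
$$a_t(x)=\kappa(x)\,a(tx)/t .$$
Since $a$ vanishes to infinite order at $0$, every $C^r$ norm of $a_t$ is
$O(t^l)$ for all $l$. The chart (\ref{chart}) carries the dilation
$z\mapsto tz$ to the dilation $y\mapsto ty$. The latter sends
$a_t(y_v)\,\partial/\partial y_v$ to $a(y_v)\,\partial/\partial y_v$.
Therefore $V^a(tz)=t\,V^{a_t}(z)$, and
$$(\partial^\alpha V^a)(tz)=t^{1-|\alpha|}\,(\partial^\alpha V^{a_t})(z),
\qquad z\ne0 .$$
By the continuity of (\ref{linear}), the right-hand side is $O(t^l)$ for all
$l$, uniformly on the sphere $|z|=\varepsilon/2$. So all the derivatives of
$V^a$ tend to zero at the origin faster than any power of the radius. It
follows that $V^a$ is smooth on $B_\varepsilon$. This completes the
induction. \qed

\noindent{\sl Proof of Theorem \ref{action}:} Set
$$w(x)=e^{1/(1-x)}-e^{1/x},\qquad u=\sinh w .$$
Then $u$ is a diffeomorphism of $(0,1)$ onto $\R$. The function $1/w'$
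belongs to ${\cal F}$. The functions $\tanh w$ and $1/\cosh w$ have bounded
derivatives of all orders, because $1/\cosh w$ decays doubly exponentially at
both ends. Hence
$$a=\frac1{u'}=\frac1{w'\cosh w}\qquad\mbox{and}\qquad
b=\frac u{u'}=\frac{\tanh w}{w'}$$
belong to ${\cal F}$. By Lemma \ref{smooth}, the vector fields $X_v=X^a_v$ and
$D=\sum_vX^b_v$ are smooth. They have the stated form on each open cube. The
bracket relations hold on the open cubes of dimension $m$, hence everywhere
by density. \qed

\section{Structures with Finitely Many Leaves}

We can now state our main result.

\begin{thm}\label{main}
Let $M$ be any closed manifold and let ${\cal L}$ be any real line bundle over
$M$. Then ${\cal L}$ carries a Jacobi structure with finitely many leaves, each
diffeomorphic to a Euclidean space.

More precisely, the vertices of $C$ and its open cubes of odd dimension are
leaves. Every other open cube is the union of two locally conformal
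symplectic leaves and of a contact leaf which separates them.
\end{thm}

\noindent{\sl Proof:} Suppose first that ${\cal L}$ is trivial. Choose a real
number $c_{0v}$ for each vertex $v$ of the triangulation and a real number
$c_{vw}$ for each edge $v<w$, all algebraically independent. Complete them by
zeros to a skew symmetric matrix. For every simplex $\tau$, the principal
submatrix indexed by $\{0\}\cup\tau$ is generic, since a Pfaffian is a
non-zero polynomial with integer coefficients.

With the vector fields of Theorem \ref{action}, we set
\begin{equation}\label{data}
\pi=\sum_{1\le v<w}c_{vw}\,X_v\wedge X_w,\qquad Y=\sum_{v\ge1}c_{0v}X_v,
\end{equation}
and we define a bracket on $C^\infty(M)$ by formula (\ref{bracket}). This is a
skew symmetric first order bi-differential operator with smooth coefficients.
All the vector fields involved are tangent to the open cubes. On an open cube
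$Q\cong\R^{I(Q)}$, the bracket restricts to that of Example \ref{affine}, for
the generic matrix indexed by $\{0\}\cup I(Q)$. So the Jacobi identity holds
at every point of $M$, and the characteristic distribution along $Q$ is that
of the example. Lemmas \ref{leaves} and \ref{partition} give the description
of the leaves.

For a general ${\cal L}$, choose a metric on it. Let $\widetilde M\to M$ be the
double cover formed by the unit vectors, and let $\gamma$ be its deck
transformation. The sections of ${\cal L}$ are the functions $f$ on
$\widetilde M$ such that $\gamma^*f=-f$. The triangulation and the normal
smooth structure lift to $\widetilde M$. Theorem \ref{action} gives vector
fields on $\widetilde M$ which satisfy $\gamma_*X_v=X_{\gamma v}$ and
$\gamma_*D=D$.

The involution $\gamma$ acts freely on the vertices and on the edges. Choose
algebraically independent numbers on representatives of the orbits, and
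extend them by
$$c_{0,\gamma v}=-c_{0v},\qquad c_{\gamma v,\gamma w}=-c_{vw}.$$
Each simplex of $\widetilde M$ projects injectively, so its matrix is still
generic. We obtain as above a Jacobi structure on $\widetilde M$ with the
required leaves. Since $\gamma_*\pi=-\pi$ and $\gamma_*Y=-Y$, we have
$$\gamma^*\{f,g\}=-\{\gamma^*f,\gamma^*g\}.$$
Thus the bracket of two sections of ${\cal L}$ is a section of ${\cal L}$. The
characteristic distribution of the resulting structure on $M$ is the
projection of the one on $\widetilde M$. Each open cube projects
diffeomorphically, so the theorem follows from Lemma \ref{partition}. \qed

In the language of \cite{W}, a non-trivial ${\cal L}$ gives a conformal Dirac
structure. The homogeneous Poisson structures behave in the same way:

\begin{prop}
Every closed manifold carries a homogeneous Poisson structure $(\pi,Z)$ such
that the Dirac structure $L_{(\pi,Z)}$ of ${\cal E}^1(M)$ has finitely many
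leaves.
\end{prop}

\noindent{\sl Proof:} Take $\pi$ as in (\ref{data}) and $Z=D/2$. The bracket
relations of Theorem \ref{action} give $[\pi,\pi]=0$ and $[Z,\pi]=-\pi$. On an
open cube of even dimension, $\pi$ is invertible, so the cube is a leaf. On an
open cube of odd dimension, ${\rm Im}\,\pi$ is a constant hyperplane
$H\subset\R^{I(Q)}$. The vector $Z=u/2$ lies in $H$ exactly when $u\in H$. So
the cube consists of three leaves, namely $H$ and the two half-spaces. \qed

\section{Structures of Constant Rank}

\subsection{Commuting Vector Fields}

\begin{prop}\label{frames}
Let $1\le k\le m$. There exist $k$ commuting vector fields $Z_1,\dots,Z_k$ on
$M$ which are linearly independent outside a polyhedron of dimension $k-1$.
This dimension cannot be lowered in general.
\end{prop}

\noindent{\sl Proof:} Set $Z_i=\sum_v v^{\,i}X_v$. All the $k\times k$ minors
of the matrix $(v^{\,i})$ are non-zero. So the $Z_i$ are independent on every
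open cube of dimension at least $k$.

For $M=\R P^m$ with $m=2^r-2$, the class $w_{m-k+1}(M)$ is non-zero on a
linear subspace $\R P^{m-k+1}$. A generic such subspace misses a given
polyhedron of dimension less than $k-1$. Hence the complement of that
polyhedron does not carry $k$ independent vector fields. \qed

Thus $Z_1\wedge\dots\wedge Z_k$ is a Nambu structure whose zero set has
dimension $k-1$. For $k=2n$, the sum $\sum Z_{2i-1}\wedge Z_{2i}$ is a
homogeneous Poisson structure which has rank $2n$ outside a polyhedron of
dimension $2n-1$.

\subsection{Arbitrary Bivector Fields}

In the last example, the tangent bundle of the regular leaves is trivial. A
different construction allows us to prescribe the homotopy class.

\begin{thm}\label{regular}
Let $\pi_0$ be any bivector field of constant rank $2n>0$ on $M$. There is a
compact polyhedron $\Sigma\subset M$ of dimension $2n-1$ with the following
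property. For every open neighborhood $U$ of $\Sigma$, there is a Poisson
structure $\pi$ on $M$ such that
\begin{itemize}
\item[(i)] the rank of $\pi$ is $2n$ on $M\setminus U$, and is $0$ or $2n$
at every other point;
\item[(ii)] on $M\setminus U$, the structure $\pi$ is homotopic to $\pi_0$
through bivector fields of rank $2n$.
\end{itemize}
\end{thm}

We do not assume that ${\rm Im}\,\pi_0$ is homotopic to a foliation. Set
$q=m-2n$. We use the following consequence of Thurston's jiggling and
civilization procedures \cite{T}, which is trivial for $q=0$. {\sl For every
plane field of codimension $q$ on $M$, there are a smooth triangulation and a
homotopic plane field which is integrable near the $q$-skeleton $K$, and which
meets the tangent spaces of the closed simplices of $K$ only in zero.}

A homotopy of plane fields lifts to a homotopy of bivector fields. So we may
assume that, near $K$, the image of $\pi_0$ is tangent to a foliation
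${\cal G}$ with this property. Choose an almost complex structure $J$ on
$T{\cal G}$ compatible with the 2-form $\pi_0^{-1}$. Below, $d$ is the
differential along the leaves, $d^cf=-df\circ J$, and
$$Lf(\xi)=dd^cf(\xi,J\xi),\qquad \xi\in T{\cal G},$$
is the Levi form of $f$.

Each simplex of $K$ is locally contained in a transversal of ${\cal G}$. So it
is covered by {\sl adapted charts}. By this we mean coordinates
$(z,t)\in{\mathbb C}^n\times\R^q$ in which the leaves are $\{t={\rm const}\}$,
the simplex lies in $\{z=0\}$, and $J$ is standard along $\{z=0\}$.

We need two lemmas. They adapt to foliations the method by which Demailly
\cite{De} constructs Stein neighborhoods.

\begin{lemma}\label{phi}
There is a smooth function $\varphi$ whose Levi form is positive definite
near $K$.
\end{lemma}

\noindent{\sl Proof:} We proceed by induction on the skeleta $K^j$. Suppose
that $L\varphi$ is positive definite along $K^{j-1}$. The points of $K^j$ where
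it is not positive definite form a compact subset of the union of the open
$j$-simplices. Cover this set by finitely many adapted charts, each of which
meets $K^j$ only inside $\{z=0\}$. If $\chi\ge0$ has compact support in such a
chart, then along $\{z=0\}$ the Levi form of $\chi|z|^2$ is $4\chi|\xi|^2$.
Adding large multiples of such functions to $\varphi$, we make $L\varphi$
positive definite along $K^j$. \qed

\begin{lemma}\label{psi}
There is a function $\psi$ on a neighborhood of $K$ which is smooth outside
$K$, tends to $-\infty$ at $K$, and whose Levi form is bounded from below.
\end{lemma}

\noindent{\sl Proof:} Write $K$ as a finite union of compact sets, each of the
form $A=\{0\}\times A'$ in an adapted chart. It is enough to treat one set $A$
and to add the resulting functions. Choose a smooth function $\delta(t)\ge0$
whose zero set is $A'$, and put $\rho=(|z|^2+\delta(t))^{1/2}$.

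If $f''$ denotes the Hessian in the variable $z$, we have
$$Lf(\xi)=f''(\xi,\xi)+f''(J\xi,J\xi)+O(|df|\,|\xi|^2).$$
For the standard complex structure, the Levi form of $\log\rho$ is
non-negative and that of $\rho$ is at least $|\xi|^2/\rho$. Since $J$ differs
from the standard structure by $O(|z|)$ and $|z|\le\rho$, we get
$$L(\log\rho)(\xi)\ge-\frac{B}{\rho}\,|\xi|^2,\qquad
L\rho(\xi)\ge\Big(\frac1\rho-B\Big)|\xi|^2$$
for a constant $B$. So $\log\rho+2B\rho$ has a non-negative Levi form where
$\rho$ is small. (This correction is due to Chirka, see \cite{IR}.) It remains
to multiply it by a cut-off function equal to $1$ near $A$. \qed

\noindent{\sl Proof of Theorem \ref{regular}:} Let ${\cal N}$ be a small open
neighborhood of $K$. Choose a constant $B_1$ so large that the function
$$r=\psi+B_1\varphi+B_2$$
satisfies $Lr(\xi)\ge|\xi|^2$ on ${\cal N}\setminus K$. Then choose $B_2$ so
large that the open neighborhood $W=\{r<0\}$ of $K$ has compact closure in
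${\cal N}$.

Let $h$ be a smooth, convex, non-decreasing function on $(-\infty,0)$ which is
zero near $-\infty$ and equals $e^{-1/r}$ near $r=0$. The leafwise 2-form
$$\omega=dd^c\big(\varphi+h(r)\big)
=dd^c\varphi+h'(r)\,dd^cr+h''(r)\,dr\wedge d^cr$$
is smooth and closed on $W$. It satisfies $\omega(\xi,J\xi)>0$ for $\xi\ne0$.
So $\pi_1=\omega^{-1}$ is a Poisson structure of rank $2n$ on $W$. The forms
which tame $J$ make up a convex set. Hence $\pi_1$ is homotopic to $\pi_0$ on
$W$ through bivector fields of rank $2n$.

Near the boundary of $W$, we write $\omega=h'(r)\beta$, where
$$\beta=dd^cr+\Big(\frac1{r^2}-\frac2r\Big)dr\wedge d^cr
+r^2e^{1/r}\,dd^c\varphi .$$
We have $\beta(\xi,J\xi)\ge|\xi|^2$, so $\beta^{-1}$ is bounded. Each
derivative of $\beta$, in any direction of $M$, is bounded by a power of
$1/|r|$. The same is therefore true for $\beta^{-1}$. Since $r<0$, all the
derivatives of
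$$\pi_1=r^2e^{1/r}\beta^{-1}$$
are $O(|r|^l)$ for every $l$. As in \cite{CM}, we can then extend $\pi_1$ by
zero, and we get a smooth Poisson structure on $M$.

Finally, let $\Sigma$ be the complex dual to $K$ in the barycentric
subdivision. Its dimension is $m-q-1=2n-1$. The set $M\setminus\Sigma$ is an
open regular neighborhood of $K$. So there is a diffeomorphism $\Phi$ of $M$,
isotopic to the identity, which maps the compact set $M\setminus U$ into $W$.
The structure $\pi=\Phi^*\pi_1$ satisfies (i) and (ii). \qed

\begin{thebibliography}{99}

\bibitem{B} M. Bertelson, Foliations associated to regular Poisson structures,
{\sl Commun. Contemp. Math.} 3 (2001).

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, Existence and
classification of overtwisted contact structures in all dimensions,
{\sl Acta Math.} 215 (2015).

\bibitem{CM} G. R. Cavalcanti and I. M\u arcu\c t, Poisson structures with
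compact support, arXiv preprint (2022).

\bibitem{DLM} P. Dazord, A. Lichnerowicz and C.-M. Marle, Structure locale des
vari\'et\'es de Jacobi, {\sl J. Math. Pures Appl.} 70 (1991).

\bibitem{De} J.-P. Demailly, Cohomology of $q$-convex spaces in top degrees,
{\sl Math. Z.} 204 (1990).

\bibitem{EM} Y. Eliashberg and E. Murphy, Making cobordisms symplectic,
{\sl J. Amer. Math. Soc.} 36 (2023).

\bibitem{FF} R. L. Fernandes and P. Frejlich, An $h$-principle for symplectic
foliations, arXiv:1010.3447.

\bibitem{GT} F. Gironella and L. Toussaint, Existence of conformal symplectic
foliations on closed manifolds, arXiv:2111.00550.

\bibitem{IR} S. Ivashkovich and J.-P. Rosay, Schwarz-type lemmas for solutions
of $\bar\partial$-inequalities and complete hyperbolicity of almost complex
manifolds, {\sl Ann. Inst. Fourier} 54 (2004).

\bibitem{K} A. Kirillov, Local Lie algebras, {\sl Russian Math. Surveys} 31
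(1976).

\bibitem{LW} J.-H. Lu and A. Weinstein, Poisson Lie groups, dressing
transformations, and Bruhat decompositions, {\sl J. Differential Geom.} 31
(1990).

\bibitem{Mu} S. Mukherjee, Poisson structures on closed manifolds,
arXiv:1503.06723.

\bibitem{O} P. Ontaneda, Normal smoothings for smooth cube manifolds,
{\sl Asian J. Math.} 20 (2016).

\bibitem{T} W. Thurston, The theory of foliations of codimension greater than
one, {\sl Comment. Math. Helv.} 49 (1974).

\bibitem{W} A. Wade, Conformal Dirac structures, {\sl Lett. Math. Phys.} 53
(2000).

\bibitem{ZM} N. T. Zung and N. V. Minh, Geometry of nondegenerate
$\R^n$-actions on $n$-manifolds, {\sl J. Math. Soc. Japan} 66 (2014).

\end{thebibliography}

\end{document}
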